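\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tLb}{\widetilde{\underline{L}}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\Ds}{D\mkern-12mu/\mkern2mu}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
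\numberwithin{equation}{section}

\begin{document}

\title[Yang-Mills-Higgs fields with infinite energy]{A short proof of the pointwise bounds for Yang-Mills-Higgs fields with infinite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei, Yang and Yu \cite{WYY} proved pointwise bounds for Yang-Mills-Higgs fields in the domain of dependence of a ball, for large data whose energy may diverge at the boundary. We give a short, self-contained proof of their theorem, with the same hypotheses, the same rates and the same dependence of the constant on the data. We keep the scheme of Eardley and Moncrief \cite{EM1,EM2} in the gauge invariant form due to Klainerman and Rodnianski \cite{KR}. The main simplification is that the weighted flux estimate it requires follows from two translations and the dominant energy condition. The Higgs field and the initial data are then handled by two elementary trace inequalities.
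\end{abstract}

\section{Introduction}

\subsection{Yang-Mills-Higgs equations}
Let $\mathbf{G}$ be a compact Lie group acting unitarily on a finite dimensional space $V$, and let $\g$ be its Lie algebra. We write $\langle\cdot,\cdot\rangle$ both for an invariant inner product on $\g$ and for the real part of the Hermitian product on $V$. A $\g$-valued $1$-form $A$ on a region of Minkowski space, with metric $m=\mathrm{diag}(-1,1,1,1)$, defines the covariant derivative $D_\mu=\pa_\mu+A_\mu\cdot{}$ and the curvature $F_{\mu\nu}=[D_\mu,D_\nu]$. Here $\g$ acts on $V$ by the given representation and on itself by the bracket. The Yang-Mills-Higgs equations for $A$ and a $V$-valued field $\phi$ read
\begin{equation}\label{YMH}\tag{YMH}
D^\nu F_{\nu\mu}=J_\mu:=j(\phi,D_\mu\phi),\qquad \Box_A\phi:=D^\mu D_\mu\phi=0.
\end{equation}
The bilinear map $j:V\times V\to\g$ is defined by $\langle \xi,j(\varphi,\chi)\rangle=2\langle\xi\cdot\varphi,\chi\rangle$ for $\xi\in\g$. It is antisymmetric and equivariant.

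Global regularity for large data is due to Eardley and Moncrief \cite{EM1,EM2}, who bounded $F$ and $D\phi$ in $L^\infty$ by means of the energy flux through backward light cones. Goganov and Kapitanski\u{\i} \cite{GK} showed that the problem can be solved in a domain of dependence, see also \cite{Tau}. Finite energy solutions of the Yang-Mills equations were constructed by Klainerman and Machedon \cite{KM}. Klainerman and Rodnianski \cite{KR} freed the argument of \cite{EM2} from the choice of a gauge. For curved backgrounds we refer to \cite{CS,Gh}.

Since \eqref{YMH} is conformally invariant, bounds in a bounded region translate into decay in Minkowski space \cite{CBC,Tau,YY}. Slowly decaying data, however, are transformed into data of infinite energy, to which \cite{EM2} gives no uniform bound. This case was settled by Wei, Yang and Yu \cite{WYY}. From their theorem they deduced large data decay estimates, among them an extension of the small data result of Lindblad and Sterbenz \cite{LS} for the Maxwell-Klein-Gordon system. We know of no proof of that theorem other than the original one, and the purpose of this paper is to give a simpler one.

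\subsection{Main result}
Let $r=|x|$, $\om=x/r$, $L=\pa_t+\pa_r$ and $\Lb=\pa_t-\pa_r$. Let $e_1,e_2$ be an orthonormal frame on the spheres of constant $t$ and $r$, and put $\Ds=(D_{e_1},D_{e_2})$. The null components of $F$ are
\[
\alpha_i=F(L,e_i),\qquad \ab_i=F(\Lb,e_i),\qquad \rho=\tfrac12F(\Lb,L),\qquad \sigma=F(e_1,e_2).
\]
We consider smooth data, satisfying the constraint equation, on the open ball $\B_R=\{t=0,\ r<R\}$. Its future domain of dependence is $\J^+(\B_R)=\{t\ge0,\ t+r<R\}$. For $0<\ga<1$ and $k=1,2$, the weighted energies of \cite{WYY} are
\begin{align*}
\E^R_{0,\ga}&=\int_{\B_R}(R-r)^\ga\big(|\alpha|^2+|D_L\phi|^2\big)+|\ab|^2+|\rho|^2+|\sigma|^2+|D_{\Lb}\phi|^2+|\Ds\phi|^2+|\phi|^2\,dx,\\
\E^R_{k,\ga}&=\E^R_{0,\ga}+\sum_{l_1+l_2\le k}\sum_{i,j}\int_{\B_R}\big(|D^{l_1}D_{\Om_{ij}}^{l_2}F|^2+|D^{l_1+1}D_{\Om_{ij}}^{l_2}\phi|^2\big)(R-r)^{\ga+2l_1}dx.
\end{align*}
Here $\Om_{ij}=x_i\pa_j-x_j\pa_i$, the derivative $D$ includes $D_t$, and tensors are differentiated and measured through their Cartesian components.

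\begin{Thm}[{\cite[Theorem 1.1]{WYY}}]\label{thm:main}
Let $0<\ga<1$ and $0<\ep<\frac{1-\ga}{2}$. Let $(A,\phi)$ be the smooth solution of \eqref{YMH} on $\J^+(\B_R)$ arising from data with $\E^R_{2,\ga}<\infty$. Then throughout $\J^+(\B_R)$,
\begin{align*}
|\phi|&\le C\sqrt{\E^R_{1,\ga}}\,(R-t)^{-\frac{1+\ga}{2}},\\
|D\phi|+|F|&\le C\sqrt{\E^R_{2,\ga}}\,(R-t-r)^{-\frac{1+\ga}{2}-\ep}(R-t)^{-1+\ep}.
\end{align*}
For a given group and representation, $C$ depends only on $\E^R_{0,\ga}$, $R$, $\ga$ and $\ep$.
\end{Thm}

\begin{Remark}
The proof gives $C=\exp\big(C_0(1+\E^R_{0,\ga})^{1/(1-\ga)}\big)$ with $C_0$ independent of the data.
\end{Remark}

\begin{Remark}
As in \cite{WYY}, the existence of the smooth solution is taken from the classical theory \cite{EM1,EM2,GK}. No estimate from that theory is used, and our argument is an a priori estimate valid on any time interval on which the solution is smooth. Beyond this we use only the standard Sobolev embeddings on a ball and on $\Sp$. The decay theorems of \cite{WYY} are deduced there from Theorem \ref{thm:main}, and we do not repeat that deduction.
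\end{Remark}

\subsection{Strategy of the proof}
Take $R=1$ and fix a point $q=(t_0,x_0)$. Following \cite{EM2,KR,WYY}, we express the field at $q$ as a mean of the data plus an integral over the backward light cone of $q$. Let $\tLb$ be the generator of this cone and $T$ the energy momentum tensor. The weight $v_*^\ga=(1-t-r)^\ga$ can be inserted in the usual energy flux at no cost, as in \cite{Al,LR}. When $q$ is close to the boundary, however, this weight is small along the outermost generator. It was observed in \cite{WYY} that the part $T(\tLb,\tLb)$ of the flux, which controls the error in the representation formula, carries a better weight. The proof there uses the multiplier $v_*^\ga L+(1-t+r)^\ga\Lb$. It requires the deformation tensor, a lower order correction for $\phi$, and the expansion of the resulting current in the null frame of $q$. The flux so obtained controls $r\phi$, and several further estimates are needed to recover $\phi$.

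We use instead
\[
X=v_*^\ga\,\pa_t+(1-t_0)^\ga K,\qquad K=\pa_t-\frac{x_0}{1-t_0}\cdot\nabla .
\]
The constant vector $K$ points from $q$ to the tip $(1,0)$ of the domain. It is close to $\tLb$ where $v_*$ is small on the cone, and it is close to $\Lb$ where $1-r$ is small on the base of the cone. The dominant energy condition turns these two facts into the required estimate (Proposition \ref{prop:flux}). Our weight is weaker than that of \cite{WYY} when $q$ is near the tip, but the loss is recovered from the powers of $1-t$ in the theorem. The flux controls $D_{\tLb}\phi$ itself, so $\phi$ is bounded by a single integration along the generators, starting from a trace inequality for the data (Lemma \ref{lem:trace}). Together these two steps take the place of Lemma 2.1 and all of Section 3 of \cite{WYY}. Non-radial multipliers, chosen according to the position of $q$, were used for semilinear wave equations by Wei and Yang \cite{WY}.

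The same trace inequality gives at once the weighted Sobolev inequality of \cite[Lemma 4.2]{WYY}. The spherical means of the data, which are estimated in \cite[Proposition 4.1]{WYY} by solving an auxiliary wave equation, are bounded here by slicing the sphere into circles.

The remaining ingredients are not new, and we prove them for completeness. The null structure is from \cite{EM2}. The representation formula, and the cancellation in its error term, are from \cite{KR}. The weighted supremum norms, and the shift of weights and treatment of commutators in Proposition \ref{prop:data}, follow \cite{WYY}.

\subsection{Outline of the paper}
Section \ref{sec:pre} fixes the notation and contains three elementary lemmas. The flux estimate is proved in Section \ref{sec:energy}, and the data are estimated in Section \ref{sec:data}. Section \ref{sec:point} derives the representation formula and proves Theorem \ref{thm:main}.

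\section{Preliminaries and notations}\label{sec:pre}

The rescaling $(A,\phi)\mapsto R\,(A,\phi)(Rt,Rx)$ changes the weighted energies by factors bounded above and below in terms of $R$. We therefore assume $R=1$, and write $\B$, $\J$, $\E_k$ for $\B_1$, $\J^+(\B_1)$, $\E^1_{k,\ga}$. Constants implicit in $\les$ depend only on the group, the representation and the exponents $\ga,\ep,\beta,p$ that occur. They never depend on the solution or on the point $q$.

By a \emph{field} we mean a smooth function $\psi$ with values in a finite direct sum of copies of $V$ and $\g$. Examples are $\phi$ and
\[
\Psi=(F,D\phi).
\]
Along any curve with tangent $Z$ we have Kato's inequality $\big|Z|\psi|\big|\le|D_Z\psi|$ almost everywhere. Hence the fundamental theorem of calculus and the Sobolev inequalities may be applied to $|\psi|$ with covariant derivatives on the right hand side. The letter $\Om$ stands for the $\Om_{ij}$, and a sum over them is understood in norms. We put
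\[
v_*=1-t-r,\qquad \delta=1-r^2,\qquad \|\psi\|_\beta^2=\int_{\B}|\psi|^2\delta^\beta\,dx .
\]
The weight $\delta$ is smooth and radial, and $1-r\le\delta\le2(1-r)$.

Given $q=(t_0,x_0)\in\J$ with $t_0>0$, let
\[
r_0=|x_0|,\qquad U=1-t_0,\qquad v_0=v_*(q)=U-r_0,\qquad b=x_0/U,
\]
so that $|b|<1$. We use polar coordinates $x=x_0+sn$, $n\in\Sp$, and mark the associated null frame and null components with a tilde. Thus $\tL=\pa_t+n\cdot\nabla$ and $\tLb=\pa_t-n\cdot\nabla$. The backward light cone of $q$ is
\[
\N=\{(t_0-s,\,x_0+sn):\ 0\le s\le t_0,\ n\in\Sp\}.
\]
We regard functions on $\N$ as functions of $(s,n)$, and $L^p_n$ denotes $L^p(\Sp,dn)$ at fixed $s$. All our estimates on $\N$ are expressed through
\[
k(s)=\Big(\frac1s+\frac1U\Big)^{\ga}.
\]
This function is decreasing and $s^\ga k(s)$ is increasing, so that
\begin{equation}\label{eq:k}
\int_0^sk(\tau)\,d\tau\les sk(s),\qquad \int_s^\infty k(\tau)\tau^{-2}d\tau\le s^{-1}k(s).
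\end{equation}

The energy momentum tensor
\[
T_{\mu\nu}=\langle F_{\mu\lambda},F_\nu{}^{\lambda}\rangle+2\langle D_\mu\phi,D_\nu\phi\rangle-m_{\mu\nu}\Big(\tfrac14\langle F_{\kappa\lambda},F^{\kappa\lambda}\rangle+\langle D_\lambda\phi,D^\lambda\phi\rangle\Big)
\]
of a solution is divergence free. In any null frame,
\begin{equation}\label{eq:T}
T(\Lb,\Lb)=|\ab|^2+2|D_{\Lb}\phi|^2,\qquad T(L,\Lb)=|\rho|^2+|\sigma|^2+2|\Ds\phi|^2 .
\end{equation}
A future causal vector is a sum of future null vectors, so \eqref{eq:T} gives the dominant energy condition: $T(Y,Z)\ge0$ whenever $Y$ and $Z$ are future causal. Since $T(\pa_t,\pa_t)$ is comparable to $|\Psi|^2$, the definition of $\E_0$ also gives
\begin{equation}\label{eq:E0}
\|\Psi\|_\ga^2+\int_{\B}(1-r)^\ga T(\pa_t,\pa_t)+T(\pa_t,\Lb)+|\phi|^2\,dx\les\E_0 .
\end{equation}

For $y\in\mathbb{R}^3$ with $|y|\le1$ let $K_y=\pa_t-y\cdot\nabla$. In this notation $\Lb=K_\om$ and $\tLb=K_n$. The first lemma compares the currents of two such vectors.

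\begin{Lem}\label{lem:compare}
If $|y|,|z|\le1$ and $Y$ is future causal, then
\[
T(Y,K_y)\le2\,T(Y,K_z)+4(1-y\cdot z)^\ga\,T(Y,\pa_t).
\]
\end{Lem}
\begin{proof}
Let $c=1-y\cdot z\in[0,2]$. The vector $2K_z+2c\,\pa_t-K_y$ has time component $1+2c$, and its spatial part has length $|2z-y|\le\sqrt{1+4c}\le1+2c$. It is therefore future causal. Apply the dominant energy condition and use $c\le2c^\ga$.
\end{proof}

The second lemma says that $b$ is close to $\om$ and to $n$ where the weights degenerate.

\begin{Lem}\label{lem:geom}
On the ball $\{t=0,\ |x-x_0|\le t_0\}$ we have $U(1-b\cdot\om)\le1-r$. On $\N$ we have
\[
v_*\ge v_0,\qquad (1-b\cdot n)^\ga\le k(s)\,v_*^\ga,\qquad \int_{\Sp}v_*^{-\ga}\,dn\les k(s).
\]
\end{Lem}
\begin{proof}
On the ball, $x_0\cdot\om=r-(x-x_0)\cdot\om\ge r-t_0$, which is the first claim. On $\N$ we have $1-t=U+s$ and $x=Ub+sn$. Hence $v_*\ge v_0$ by the triangle inequality, and
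\[
2(U+s)\,v_*\ge(1-t)^2-r^2=U^2(1-|b|^2)+2Us(1-b\cdot n)\ge2Us(1-b\cdot n).
\]
This is the second inequality on $\N$. The third follows from it, because $1-b\cdot n\ge\frac12(1-\cos\theta)$, where $\theta$ is the angle of $n$ with the direction of $b$, and $(1-\cos\theta)^{-\ga}$ is integrable on $\Sp$.
\end{proof}

The third lemma is a trace inequality for spheres in arbitrary position. Its proof is the classical averaging over segments.

\begin{Lem}\label{lem:trace}
Let $0<\beta<1$ and $2\le p<\frac4{1+\beta}$. For every field $\psi$ on $\B$ and all $x_0$, $t_0>0$ with $|x_0|+t_0<1$,
\[
\|\psi(x_0+t_0n)\|_{L^p_n}\les t_0^{-\frac{1+\beta}2}\big(\|\psi\|_\beta+\|D\psi\|_\beta\big).
\]
\end{Lem}
\begin{proof}
Let $g=\delta^{\beta/2}|D\psi|$, extended by zero outside $\B$. If $|x|<1$, $|z|<\frac12$ and $0<\lambda<1$, then $\delta\ge\lambda/2$ at the point $(1-\lambda)x+\lambda z$. Integrate along the segment from $x$ to $z$, average over $z$ and use the Cauchy-Schwarz inequality. This gives
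\[
|\psi(x)|\les\|\psi\|_\beta+\int_0^1\lambda^{-\frac{3+\beta}2}g_\lambda(x)\,d\lambda,\qquad g_\lambda(x)^2=\int_{|y-(1-\lambda)x|<\lambda}g(y)^2\,dy .
\]
Take $x=x_0+t_0n$. For fixed $y$, the set of $n$ with $|y-(1-\lambda)x|<\lambda$ has measure $\les\min\{1,\lambda/t_0\}^2$. Indeed, for $\lambda\le\frac12$ it lies in a ball of radius $2\lambda/t_0$, and for $\lambda>\frac12$ there is nothing to prove. By Fubini's theorem, $\|g_\lambda\|_{L^2_n}\les\min\{1,\lambda/t_0\}\|D\psi\|_\beta$. Also $g_\lambda\le\|D\psi\|_\beta$ everywhere, and so
\[
\|g_\lambda\|_{L^p_n}\les\min\{1,\lambda/t_0\}^{2/p}\|D\psi\|_\beta .
\]
Since $\frac2p>\frac{1+\beta}2$, we have $\int_0^1\lambda^{-\frac{3+\beta}2}\min\{1,\lambda/t_0\}^{2/p}d\lambda\les t_0^{-\frac{1+\beta}2}$. Minkowski's inequality completes the proof.
\end{proof}

\section{The weighted flux estimate}\label{sec:energy}

On $\N$ we define
\[
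\Theta^2=T(\tLb,\pa_t),\qquad f(s)^2=s^2\int_{\Sp}v_*^\ga\,\Theta^2\,dn,\qquad e(s)^2=s^2\int_{\Sp}T(\tLb,\tLb)\,dn .
\]
By \eqref{eq:T}, $\Theta$ controls all null components of $\Psi$ except $\widetilde\alpha$ and $D_{\tL}\phi$, while $e(s)$ controls $s\widetilde{\ab}$ and $sD_{\tLb}\phi$ in $L^2_n$.

\begin{Prop}\label{prop:flux}
Uniformly in $q$,
\[
\int_0^{t_0}f(s)^2+k(s)^{-1}e(s)^2\,ds\les\E_0 .
\]
\end{Prop}
\begin{proof}
Let $X=v_*^\ga\pa_t+U^\ga K_b$. It is Lipschitz in the causal past of $q$, where $v_*\ge v_0>0$. The vectors $\pa_t$ and $K_b$ are constant and the Minkowski gradient of $v_*$ is $\Lb$. Therefore
\[
\pa^\mu(T_{\mu\nu}X^\nu)=\ga v_*^{\ga-1}T(\Lb,\pa_t)\ge0,
\]
and the divergence theorem gives
\[
\int_0^{t_0}\!\!\int_{\Sp}T(\tLb,X)\,s^2\,dn\,ds\le\int_{\{t=0,\ |x-x_0|\le t_0\}}T(\pa_t,X)\,dx .
\]
On the right, Lemma \ref{lem:compare} with $(y,z)=(b,\om)$ and Lemma \ref{lem:geom} yield
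\[
T(\pa_t,X)\le2\,T(\pa_t,\Lb)+5(1-r)^\ga\,T(\pa_t,\pa_t),
\]
so the integral is $\les\E_0$ by \eqref{eq:E0}. On the left, $v_*^\ga\Theta^2\le T(\tLb,X)$. Moreover, the same two lemmas with $(y,z)=(n,b)$, together with $k^{-1}\le U^\ga$, yield
\[
k^{-1}T(\tLb,\tLb)\le2U^\ga\,T(\tLb,K_b)+4v_*^\ga\,T(\tLb,\pa_t)\le4\,T(\tLb,X).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:cone}
For $0<s\le t_0$ we have on $\N$
\begin{gather}
\int_0^se(\tau)\,d\tau+s\|\phi\|_{L^2_n}\les\zeta(s):=\big(\E_0\,s\,k(s)\big)^{1/2},\label{eq:zeta}\\
s\|\Theta\|_{L^1_n}\les f(s)\,k(s)^{1/2}.\label{eq:Theta}
\end{gather}
The function $\zeta$ is nondecreasing.
\end{cor}
\begin{proof}
The bound for $\int_0^se$ follows from the Cauchy-Schwarz inequality, Proposition \ref{prop:flux} and \eqref{eq:k}. For $\phi$ we integrate along the generators from the initial sphere. Lemma \ref{lem:trace} with $\beta=\ga$, $p=2$, and again Proposition \ref{prop:flux} and \eqref{eq:k}, give
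\[
\|\phi(s,\cdot)\|_{L^2_n}\le\|\phi(t_0,\cdot)\|_{L^2_n}+\int_s^{t_0}\frac{e(\tau)}{\tau}\,d\tau\les\sqrt{\E_0}\,\Big(t_0^{-\frac{1+\ga}2}+s^{-\frac12}k(s)^{\frac12}\Big),
\]
and $t_0^{-1-\ga}\le s^{-1}k(s)$. Finally, \eqref{eq:Theta} is the Cauchy-Schwarz inequality combined with the last bound of Lemma \ref{lem:geom}.
\end{proof}

\section{Spherical means of the initial data}\label{sec:data}

In this section all quantities are evaluated at $t=0$. The data will enter the representation formula through
\[
\I[\psi](q)=\int_{\Sp}\big(|\psi|+t_0|D\psi|\big)(0,x_0+t_0n)\,dn .
\]
Put $a=\frac{1+\ga}2+\ep$, and note that $a<1$.

\begin{Prop}\label{prop:data}
For all $q\in\J$,
\[
\I[\phi](q)\les(1+\E_0)^2\sqrt{\E_1}\;U^{-\frac{1+\ga}2},\qquad
\I[\Psi](q)\les(1+\E_0)^2\sqrt{\E_2}\;v_0^{-a}\,U^{-1+\ep}.
\]
\end{Prop}

We need one lemma for each of the two terms in $\I$.

\begin{Lem}\label{lem:sup}
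For $0<\beta<1$ and every field $\psi$,
\[
\sup_{\B}|\psi|\les\|\psi\|_\beta+\|D\psi\|_\beta+\|DD_\Om\psi\|_\beta+\|D^2\psi\|_{\beta+2}.
\]
\end{Lem}
\begin{proof}
On $\{r\le\frac12\}$ the weights are harmless. There we apply $W^{1,6}\subset L^\infty$ to $|\psi|$, and $H^1\subset L^6$ to $|\psi|$ and $|D\psi|$. For $r\ge\frac12$ fix $p\in(2,\frac4{1+\beta})$. Since $W^{1,p}(\Sp)\subset L^\infty(\Sp)$, it suffices to bound $\psi$ and $D_\Om\psi$ in $L^p$ on the sphere of radius $r$. This is Lemma \ref{lem:trace} with $x_0=0$.
\end{proof}

\begin{Lem}\label{lem:mean}
Let $N_\beta(\psi)=\|\psi\|_\beta+\|D_\Om\psi\|_\beta+\|D\psi\|_{\beta+2}$. For $0<\beta<1$ and every field $\psi$,
\[
t_0\int_{\Sp}|\psi(x_0+t_0n)|\,dn\les U^{-\frac{1+\beta}2}N_\beta(\psi).
\]
\end{Lem}
\begin{proof}
Since $U=v_0+r_0$, it is enough to prove the inequality once with $v_0$ and once with $r_0$ in place of $U$.

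On the shell $t_0\le s\le t_0+v_0/2$ we have $\delta\ge v_0/2$. The one dimensional Sobolev inequality in $s$ gives
\[
t_0^2\int_{\Sp}|\psi(x_0+t_0n)|^2dn\les\int_{\{\delta\ge v_0/2\}}v_0^{-1}|\psi|^2+v_0|D\psi|^2\,dx\les v_0^{-1-\beta}N_\beta(\psi)^2 ,
\]
which implies the first bound.

For the second we may assume $r_0>0$. Use spherical coordinates $(r,\vartheta,\varphi)$ about the origin with polar axis $x_0$, and set
\[
g(r,\vartheta)=\int_0^{2\pi}|\psi|\,d\varphi,\qquad Q(r)^2=\int_{\Sp}\big(|\psi|^2+|D_\Om\psi|^2\big)(r\om)\,d\om .
\]
Then $\int_0^\pi(g^2+|\pa_\vartheta g|^2)\sin\vartheta\,d\vartheta\les Q^2$. Integrate $\pa_\vartheta g$ from $\vartheta$ to a point of $[\frac\pi3,\frac{2\pi}3]$, average over that point and use the Cauchy-Schwarz inequality. We obtain
\begin{equation}\label{eq:circle}
g(r,\vartheta)^2\les\big(1+|\log\sin\vartheta|\big)Q(r)^2\les(\sin\vartheta)^{\beta-1}Q(r)^2 .
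\end{equation}
The sphere $|x-x_0|=t_0$ is the union of the circles $\{|x|=r,\ \vartheta=\vartheta(r)\}$ for $r$ between $r_-=|t_0-r_0|$ and $r_+=t_0+r_0$. From $r^2=r_0^2+t_0^2+2t_0\,x_0\cdot n$ we get $t_0\,dn=r_0^{-1}r\,dr\,d\varphi$. From $t_0^2=r^2+r_0^2-2rr_0\cos\vartheta(r)$ we get
\[
\sin^2\vartheta(r)=\frac{(r_+^2-r^2)(r^2-r_-^2)}{4r^2r_0^2}\ge\frac{(r_+-r)(r-r_-)}{2r_0^2}.
\]
Using \eqref{eq:circle}, the Cauchy-Schwarz inequality and $\delta\ge r_+-r$, we conclude that
\[
t_0\int_{\Sp}|\psi|\,dn=\frac1{r_0}\int_{r_-}^{r_+}g(r,\vartheta(r))\,r\,dr
\les\frac{N_\beta(\psi)}{r_0}\bigg(r_0^{1-\beta}\int_{r_-}^{r_+}\frac{dr}{(r_+-r)^{\frac{1+\beta}2}(r-r_-)^{\frac{1-\beta}2}}\bigg)^{\frac12}.
\]
The last integral is finite. It does not depend on $r_\pm$, because the two exponents add up to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:data}]
Write $\Lambda=1+\E_0$. We shall use the commutation formula
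\begin{equation}\label{eq:comm}
D_\Om D_\mu\psi=D_\mu D_\Om\psi-(\pa_\mu\Om^\nu)D_\nu\psi+F(\Om,\pa_\mu)\cdot\psi .
\end{equation}

\emph{The bound for $\phi$.} Lemma \ref{lem:sup} with $\beta=\ga$ gives $\sup|\phi|\les\sqrt{\E_1}$. Then by \eqref{eq:comm} and \eqref{eq:E0},
\begin{equation}\label{eq:phi}
N_\ga(D\phi)\les\sqrt{\E_1}+\|F\|_\ga\sup|\phi|\les\sqrt{\Lambda\E_1}.
\end{equation}
Lemma \ref{lem:mean}, applied to $D\phi$, now gives the estimate for $\I[\phi]$.

\emph{Reduction of the bound for $\Psi$.} For any field $\psi$ let
\[
H(\psi)=N_\ga(\psi)+\|DD_\Om\psi\|_{\ga+2}+\|D^2\psi\|_{\ga+4}.
\]
Take $\beta=1-2\ep$, so that $2a+\beta=\ga+2$. Since $\Om\delta=0$ and $|\nabla^l\delta^a|\les\delta^{a-l}$, Lemma \ref{lem:sup} applied to $\delta^a\psi$ gives
\begin{equation}\label{eq:sup}
\sup\delta|\psi|\le\sup\delta^a|\psi|\les H(\psi).
\end{equation}
By \eqref{eq:comm} it follows that
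\begin{equation}\label{eq:N}
N_\beta(\delta^aD\psi)\les N_{\ga+2}(D\psi)\les H(\psi)+\|F\|_\ga\sup\delta|\psi|\les\sqrt\Lambda\,H(\psi).
\end{equation}
On the sphere $|x-x_0|=t_0$ we have $\delta\ge v_0$. So \eqref{eq:sup}, \eqref{eq:N} and Lemma \ref{lem:mean} applied to $\delta^aD\psi$ show that
\[
\I[\psi](q)\les\sqrt\Lambda\,H(\psi)\,v_0^{-a}U^{-1+\ep}.
\]
As $H(F)\les\sqrt{\E_2}$ by definition, it remains to prove $H(D\phi)\les\Lambda\sqrt{\E_2}$.

\emph{The bound for $H(D\phi)$.} In view of \eqref{eq:phi}, only $\|DD_\Om D\phi\|_{\ga+2}$ has to be estimated. Differentiating \eqref{eq:comm}, we find
\[
|DD_\Om D\phi|\les|D^2D_\Om\phi|+|D^2\phi|+|F||\phi|+|F||D\phi|+r|DF||\phi| .
\]
In the norm $\|\cdot\|_{\ga+2}$ the first two terms are $\les\sqrt{\E_2}$. The next two are bounded by $(\|\phi\|_\ga+\|D\phi\|_\ga)\sup\delta|F|$, which is $\les\sqrt{\E_0\E_2}$ by \eqref{eq:sup}. For the last term fix $p\in(2,\frac4{1+\ga})$. Lemma \ref{lem:trace} with $x_0=0$ gives $r\|\phi(r\,\cdot)\|_{L^p(\Sp)}\les\sqrt{\E_0}$ for all $r<1$. We use H\"older's inequality and $H^1(\Sp)\subset L^{2p/(p-2)}(\Sp)$ on each sphere, and then \eqref{eq:N} with $\psi=F$:
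\[
\big\|r|DF||\phi|\big\|_{\ga+2}\les\sqrt{\E_0}\,N_{\ga+2}(DF)\les\Lambda\sqrt{\E_2}.\qedhere
\]
\end{proof}

\section{The pointwise estimates}\label{sec:point}

We first record the null structure of the equations.

\begin{Lem}\label{lem:null}
For $\psi=\phi$ and for $\psi=\Psi$ we have $|\Box_A\psi|\les(\Theta+|\phi|^2)|\psi|$ on $\N$.
\end{Lem}
\begin{proof}
For $\phi$ the left hand side vanishes. Commuting derivatives in \eqref{YMH} and using the Bianchi identity, we obtain
\begin{align*}
\Box_AF_{\mu\nu}&=2[F_{\mu\lambda},F_\nu{}^\lambda]+2j(D_\mu\phi,D_\nu\phi)+j(\phi,F_{\mu\nu}\cdot\phi),\\
\Box_AD_\mu\phi&=2F_{\nu\mu}\cdot D^\nu\phi+j(\phi,D_\mu\phi)\cdot\phi .
\end{align*}
Thus $\Box_A\Psi=\mathcal{Q}(\Psi)+O(|\phi|^2|\Psi|)$ for a fixed quadratic map $\mathcal{Q}$. At a point of $\N$ write $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ retains only the components $\widetilde\alpha$ and $D_{\tL}\phi$. Then $|\Psi_2|\les\Theta$. With $\ell=m(\tLb,\cdot)$ we have $\Psi_1=(\ell\wedge\xi,\ \ell\,\chi)$, where $\chi\in V$ and $\xi$ is a $\g$-valued covector with $\ell^\lambda\xi_\lambda=0$. Since $\ell$ is null, the three terms of $\mathcal{Q}(\Psi_1)$ are multiples of $\ell_\mu\ell_\nu[\xi_\lambda,\xi^\lambda]$, $\ell_\mu\ell_\nu\,j(\chi,\chi)$ and $\ell^\nu(\ell\wedge\xi)_{\nu\mu}\cdot\chi$. All of them vanish, and hence $|\mathcal{Q}(\Psi)|\les|\Psi||\Psi_2|$.
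\end{proof}

Next we derive the flat case of the representation formula of \cite{KR} and estimate its error term.

\begin{Lem}\label{lem:rep}
For every field $\psi$,
\[
|\psi(q)|\les\I[\psi](q)+\int_0^{t_0}\E_0\,k(s)\|\psi\|_{L^\infty_n}+s\|\Box_A\psi\|_{L^1_n}\,ds .
\]
\end{Lem}
\begin{proof}
On $\N$ let a prime denote $-D_{\tLb}$, the covariant derivative along the generators in the direction of increasing $s$. Let $\tOm_1,\tOm_2,\tOm_3$ be the rotations about $x_0$. They are tangent to $\N$ and commute with $\tLb$, and $\Delta_A=\sum_iD_{\tOm_i}^2$ is symmetric on $L^2_n$. Writing $\Box_A$ in polar coordinates about $x_0$ and using $[D_t,D_{n\cdot\nabla}]=\trho$, we get
\[
s\,\Box_A\psi=\big(D_{\tL}(s\psi)\big)'+s^{-1}\Delta_A\psi+s\trho\cdot\psi .
\]
Choose a unit vector $h_0$ with $\langle h_0,\psi(q)\rangle=|\psi(q)|$, and solve $h'=0$ with $h=h_0$ at $s=0$. Then $h$ is smooth in $(s,n)$ and $|h|=1$. Put $W=\Delta_Ah-s^2\trho\cdot h$. Since $\trho$ acts antisymmetrically,
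\[
\frac{d}{ds}\int_{\Sp}\langle h,\psi+sD_{\tL}\psi\rangle\,dn=\int_{\Sp}s\langle h,\Box_A\psi\rangle-s^{-1}\langle W,\psi\rangle\,dn .
\]
The integral on the left equals $4\pi|\psi(q)|$ at $s=0$, and its absolute value is $\les\I[\psi](q)$ at $s=t_0$. It therefore suffices to show that $\|W\|_{L^1_n}\les\E_0\,sk(s)=\zeta(s)^2$.

Let $B_i=F(\tOm_i,\tLb)$, so that $\|B_i\|_{L^2_n}\les e(s)$. Commuting $h'=0$ with the rotations gives
\[
(D_{\tOm_i}h)'=B_i\cdot h,\qquad (\Delta_Ah)'=\sum_i2B_i\cdot D_{\tOm_i}h+(D_{\tOm_i}B_i)\cdot h .
\]
The $\tLb$ component of the equation $D^\nu F_{\nu\mu}=J_\mu$ reads $\sum_iD_{\tOm_i}B_i=(s^2\trho)'+s^2J(\tLb)$. Hence the derivatives of the curvature cancel in $W'$:
\[
W'=2\sum_iB_i\cdot D_{\tOm_i}h+j(s\phi,sD_{\tLb}\phi)\cdot h .
\]
Both $D_{\tOm_i}h$ and $W$ vanish at $s=0$, because $h$ is constant there and $A(\tOm_i)=0$ at $q$. By \eqref{eq:zeta} we obtain first $\|D_{\tOm_i}h\|_{L^2_n}\les\int_0^se\les\zeta(s)$, and then
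\[
\|W\|_{L^1_n}\les\int_0^se(\tau)\zeta(\tau)\,d\tau\le\zeta(s)\int_0^se(\tau)\,d\tau\les\zeta(s)^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We treat both estimates at once. Let
\[
(\psi,w)=\big(\phi,\ (1-t)^{\frac{1+\ga}2}\big)\qquad\text{or}\qquad(\psi,w)=\big(\Psi,\ v_*^a(1-t)^{1-\ep}\big).
\]
By Lemmas \ref{lem:null} and \ref{lem:rep} and Corollary \ref{cor:cone},
\begin{equation}\label{eq:master}
|\psi(q)|\les\I[\psi](q)+\int_0^{t_0}\big(\E_0\,k+f\,k^{1/2}\big)\|\psi\|_{L^\infty_n}\,ds .
\end{equation}
This is also true, trivially, when $t_0=0$. In both weights the exponent of $1-t$ is at least $\ga$, and $v_*\ge v_0$ on $\N$. Therefore, on $\N$,
\begin{equation}\label{eq:ratio}
\frac{w(q)}{w}\le\Big(\frac{U}{U+s}\Big)^\ga=\frac{s^{-\ga}}{k(s)}\le\Big(\frac{s^{-\ga}}{k(s)}\Big)^{1/2}.
\end{equation}

Fix $\lambda>0$ and $0<\eta<1$. The set $\{t\ge0,\ v_*\ge\eta\}$ is compact and contains the backward cone of each of its points. Let $M$ be the maximum of $\exp(-\lambda t)\,w|\psi|$ on this set, and let $q$ be a point where it is attained. Multiply \eqref{eq:master} by $\exp(-\lambda t_0)\,w(q)$. Using \eqref{eq:ratio}, the Cauchy-Schwarz inequality and Proposition \ref{prop:flux}, we find
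\begin{align*}
M&\les\sup_{\J}w\,\I[\psi]+M\int_0^{t_0}\big(\E_0\,s^{-\ga}+f(s)\,s^{-\ga/2}\big)\exp(-\lambda s)\,ds\\
&\les\sup_{\J}w\,\I[\psi]+M\Big(\E_0\lambda^{\ga-1}+\big(\E_0\lambda^{\ga-1}\big)^{1/2}\Big).
\end{align*}
Take $\lambda=C_1(1+\E_0)^{1/(1-\ga)}$ with $C_1$ large, independent of the solution and of $\eta$. Since $M$ is finite, the last term can be absorbed into the left hand side. Letting $\eta\to0$ we arrive at
\[
\sup_{\J}w|\psi|\les\exp(\lambda)\,\sup_{\J}w\,\I[\psi].
\]
By Proposition \ref{prop:data}, the supremum on the right is $\les(1+\E_0)^2\sqrt{\E_1}$ for $\psi=\phi$, and $\les(1+\E_0)^2\sqrt{\E_2}$ for $\psi=\Psi$. These are the two estimates of Theorem \ref{thm:main}.\qed

\end{document}
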